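# The longest node so far: a direct proof that Bolzano–Weierstrass is instance-wise equivalent to $\Sigma^0_1$-WKL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreuzer proved that, over $\mathsf{RCA}_0$, the Bolzano–Weierstrass principle is instance-wise equivalent to weak König's lemma for $\Sigma^0_1$ trees, with primitive recursive translations of instances. We give a short, self-contained proof. The direction that previously went through $\Sigma^0_2$-separation needs only one construction: at each stage, write down the longest node of the tree enumerated so far and read it as a rational number. We also prove Kreuzer's companion theorem on the strong cohesive principle, and derive the Turing-degree and Weihrauch forms of the result.

## 1. Introduction

### The theorem

We work in $\mathsf{RCA}_0$, except in Corollary 4. Binary strings, pairs and rationals are coded by numbers in a standard primitive recursive way. We write $|\sigma|$ for the length of $\sigma$, $\preceq$ for the prefix relation, and $x{\restriction}n$ for the first $n$ bits of $x$.

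A set $Y$ codes the $\Sigma^0_1$ collection of binary strings
$$T_Y=\{\sigma:\exists w\ \langle\sigma,w\rangle\in Y\}.$$
Every $\Sigma^0_1$ predicate of strings has this form, with $Y$ primitive recursive in its parameters. The expression $\sigma\in T_Y$ abbreviates a formula; $T_Y$ need not exist as a set.

We call $T_Y$ an *infinite tree* if it is closed under prefixes and contains arbitrarily long strings. A *path* is a $p\in2^{\mathbb N}$ with $p{\restriction}n\in T_Y$ for all $n$. The statement $\Sigma^0_1\text{-}\mathsf{WKL}(Y)$ says that if $T_Y$ is an infinite tree, then it has a path.

Let $X=(y_i)$ be a sequence of rationals in $[0,1]$. A *fast subsequence* of $X$ is given by a strictly increasing $f$ such that
$$|y_{f(v)}-y_{f(w)}|\le 2^{-n}\qquad\text{whenever }v,w\ge n.$$
The statement $\mathsf{BW}(X)$ says that $X$ has a fast subsequence. Using strict inequality, or another given rate of convergence, only amounts to reindexing $f$.

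**Theorem 1** (Kreuzer [6, Theorem 7]). *There are primitive recursive functionals $\Phi,\Psi$ for which $\mathsf{RCA}_0$ proves the following.*

**(a)** *For every sequence $X$ of rationals in $[0,1]$, $T_{\Phi(X)}$ is an infinite tree. From $X$ and any path of this tree one uniformly computes a fast subsequence of $X$.*

**(b)** *For every $Y$, $\Psi(Y)$ is a sequence of rationals in $[0,1]$. If $T_Y$ is an infinite tree, then from $Y$ and any fast subsequence of $\Psi(Y)$ one uniformly computes a path of $T_Y$.*

*In particular, if $e_1,e_2$ are indices of $\Phi,\Psi$, then $\mathsf{RCA}_0$ proves*
$$\forall X\,\big(\Sigma^0_1\text{-}\mathsf{WKL}(\{e_1\}^X)\to\mathsf{BW}(X)\big)
\quad\text{and}\quad
\forall Y\,\big(\mathsf{BW}(\{e_2\}^Y)\to\Sigma^0_1\text{-}\mathsf{WKL}(Y)\big).$$

### Previous proofs

Part (a) is due to Kohlenbach [4] and Safarik–Kohlenbach [8], and Kreuzer quotes it from them. For part (b) and its relatives I know of three arguments.

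1. **Kreuzer [6]** first replaces the tree by a $\Sigma^0_2$-separation problem, using a relativization of [9, Lemma IV.4.4]. He then approximates Skolem functions for two families of $\Pi^0_2$ statements and compares the lengths of these approximations. This gives a sequence in Cantor space, which he embeds in $[0,1]$. A cluster point yields a separating set, and the separating set yields a path. Belanger [1, §4] also passes through $\Sigma^0_2$-separation in his analogous result on $\Delta^0_2$ paths.

2. **Brattka, Gherardi and Marcone [2, Corollary 11.7]** show that Bolzano–Weierstrass is the jump of weak König's lemma in the Weihrauch lattice. They deduce this from general theorems on the jumps of closed and compact choice in computable metric spaces [2, Theorems 9.4 and 11.2].

3. **Patey [7, Lemma 2.4]** shows, in the language of cohesiveness, that every nonempty $\Pi^{0,\emptyset'}_1$ class in Cantor space is the set of cluster points of a computable sequence. He normalizes a limit approximation to a tree so that stage $s$ is a tree with a nonempty level $s$. He then lists these entire levels in consecutive blocks and verifies the construction using compactness. This is the shortest earlier argument I know, and the closest to ours.

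The last two arguments give more in other respects: general spaces, or the exact set of cluster points. Neither is carried out in $\mathsf{RCA}_0$, as Theorem 1 requires.

### What is new

The contribution is the proof of (b). It uses one bounded search to define the sequence and one explicit formula to recover the path. There is no intermediate separation or choice principle, no jump, no limit approximation to normalize, and no compactness argument in the verification.

The underlying idea is the classical derivation of König's lemma from sequential compactness: take longer and longer nodes and pass to a convergent subsequence. For decidable trees, a sequence of nodes padded with zeros appears, for example, in [5, Proposition 2.9]. We observe that this argument never needs to know that a string is *outside* the tree, so it applies directly to $\Sigma^0_1$ trees. Waiting for a node of each length would require an unbounded search. Taking the longest node seen so far avoids that search and makes the translation total and primitive recursive.

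The proof of (a) follows the idea of [4, 8], with binary digits in place of dyadic intervals. It is included in full. I claim no novelty for it, or for the statements in Sections 4 and 5.

## 2. Two facts about digits

Every rational $q\in[0,1]$ has a binary expansion $b_q\in2^{\mathbb N}$, primitive recursive in $q$. For $q<1$ put $b_q(j)=\lfloor 2^{j+1}q\rfloor\bmod 2$, and put $b_1=111\ldots$. The first $n$ digits confine $q$ to an interval of length $2^{-n}$, so
$$b_q{\restriction}n=b_r{\restriction}n\quad\Longrightarrow\quad|q-r|\le2^{-n}.\tag{1}$$

In the other direction we use a Cantor-set embedding, as in [6]:
$$c(x)=\sum_j 2x(j)\,4^{-j-1}\in[0,1]\qquad(x\in2^{\mathbb N}).$$
Suppose $x$ and $x'$ first differ at $j<n$. That digit contributes $2\cdot4^{-j-1}$ to the difference, while all later digits together contribute at most $\frac23\cdot4^{-j-1}$. Hence $|c(x)-c(x')|>4^{-j-1}\ge4^{-n}$. Therefore
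$$|c(x)-c(x')|\le4^{-n}\quad\Longrightarrow\quad x{\restriction}n=x'{\restriction}n.\tag{2}$$
Inside $\mathsf{RCA}_0$ we apply $c$ only to finite strings padded with zeros, so all sums are finite and rational.

## 3. Proof of Theorem 1

**Proof of (b).** Let $t_s$ be the longest string $\sigma$ that occurs in a pair $\langle\sigma,w\rangle\in Y$ with code less than $s$. Break ties by least code, and take the empty string if there is no such pair. Put
$$x_s=t_s000\ldots,\qquad \Psi(Y)=\big(c(x_s)\big)_{s\in\mathbb N}.$$
The search is bounded, so $\Psi$ is primitive recursive.

Suppose $T_Y$ is an infinite tree. Then every $t_s$ lies in $T_Y$, and $|t_s|$ is nondecreasing and unbounded. Given a fast subsequence $f$ of $\Psi(Y)$, define
$$p(j)=x_{f(2j+2)}(j).$$
For $v\ge2j+2$ we have $|c(x_{f(v)})-c(x_{f(2j+2)})|\le4^{-(j+1)}$, so $x_{f(v)}(j)=p(j)$ by (2). Given $n$, choose $v\ge2n$ with $|t_{f(v)}|\ge n$. Then
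$$p{\restriction}n=t_{f(v)}{\restriction}n\in T_Y.$$
So $p$ is a path. ∎

**Proof of (a).** Given $X=(y_i)$, let
$$\Phi(X)=\{\langle\sigma,i\rangle:\ i\ge|\sigma|\text{ and }\sigma\preceq b_{y_i}\}.$$
This is primitive recursive in $X$. The collection $T_{\Phi(X)}$ is closed under prefixes and contains $b_{y_n}{\restriction}n$ for every $n$, so it is an infinite tree.

Let $p$ be a path. For each $n$ there is an $i\ge n$ with $p{\restriction}n\preceq b_{y_i}$; let $g(n)$ be the least such $i$. Define
$$f(0)=0,\qquad f(n+1)=g(f(n)+1).$$
Then $f$ is strictly increasing. Since $f(n)+1\ge n+1$, the definition of $g$ gives $p{\restriction}v\preceq b_{y_{f(v)}}$ for all $v$. So for $v,w\ge n$ the expansions of $y_{f(v)}$ and $y_{f(w)}$ both begin with $p{\restriction}n$. By (1), $f$ is fast. Its limit is $\sum_jp(j)2^{-j-1}$. ∎

**Formalization.** Both proofs take place in $\mathsf{RCA}_0$ as written. Every set or function introduced is primitive recursive in those already at hand, except $g$, which is a total minimization over a decidable relation. Both operations are available in $\mathsf{RCA}_0$ [9, §II.3]. The verifications use induction only for decidable statements, such as $f(n)\ge n$ and the estimates on finite sums in Section 2. Neither tree is ever formed as a set.

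This completes the proof of the main theorem.

## 4. The weak principle

The same two facts about digits give Kreuzer's second equivalence.

The statement $\mathsf{BW}_{\rm weak}(X)$ asks only for a *Cauchy subsequence*: a strictly increasing $f$ with
$$\forall n\,\exists s\,\forall v,w\ge s\quad |y_{f(v)}-y_{f(w)}|\le2^{-n}.$$

For a sequence of sets $R=(R_j)$, the statement $\mathsf{StCOH}(R)$ asks for an infinite *strongly cohesive* set $S$. This means that for each $n$, a single tail of $S$ is contained in or disjoint from each of $R_0,\dots,R_{n-1}$. In $\mathsf{RCA}_0$, infinite sets correspond to their strictly increasing enumerations $f$. In terms of $f$, the condition reads
$$\forall n\,\exists s\,\forall v,w\ge s\ \forall j<n\quad\big(f(v)\in R_j\leftrightarrow f(w)\in R_j\big).\tag{3}$$

**Theorem 2** (Kreuzer [6, Theorem 8]). *Over $\mathsf{RCA}_0$, the principles $\mathsf{BW}_{\rm weak}$ and $\mathsf{StCOH}$ are instance-wise equivalent by primitive recursive translations. In both directions, any $f$ that solves the translated instance also solves the original one.*

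**Proof.** Given $(y_i)$, let $R_j=\{i:b_{y_i}(j)=1\}$. By (1), every strictly increasing $f$ satisfying (3) is a Cauchy subsequence.

Conversely, given $(R_j)$, let $x_i(j)=1$ if $j<i$ and $i\in R_j$, and let $x_i(j)=0$ otherwise. Put $y_i=c(x_i)$, which is rational. Let $f$ be a Cauchy subsequence of $(y_i)$. Given $n$, choose $s\ge n$ such that $|y_{f(v)}-y_{f(w)}|\le4^{-n}$ for all $v,w\ge s$. For such $v,w$, (2) gives $x_{f(v)}{\restriction}n=x_{f(w)}{\restriction}n$. Since $f(v),f(w)\ge n$, this is (3). ∎

This is essentially Kreuzer's argument, but using digits repairs an endpoint problem. The arXiv version of [6] puts $i$ into $R_j$ when $y_i$ lies in a *closed* interval $[k2^{-j},(k+1)2^{-j}]$ with $k$ even. For the sequence $0,\frac12,0,\frac12,\ldots$ this gives $R_j=\mathbb N$ for all $j$. Then $\mathbb N$ is strongly cohesive, although the sequence is not Cauchy.

## 5. Real sequences, Turing degrees and the jump of WKL

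Working directly with $\Sigma^0_1$ trees loses nothing compared with the formulations that use limit-computable trees. The reason is the following standard observation, which was not needed above.

**Lemma 3** ($\mathsf{RCA}_0$). *From a $\Pi^0_2$ definition of an infinite binary tree $S$ one uniformly obtains an infinite $\Sigma^0_1$ tree $T$ with the same paths.*

**Proof.** Write $\sigma\in S$ as $\forall a\,\exists m\,\theta(\sigma,a,m)$, with $\theta$ bounded and possibly containing set parameters. Define
$$\sigma\in T\iff\exists w\ \forall\tau\preceq\sigma\ \forall a<|\sigma|\ \exists m<w\ \ \theta(\tau,a,m).$$
Then $T$ is closed under prefixes. Also $S\subseteq T$ by $\Sigma^0_1$-bounding, which $\mathsf{RCA}_0$ proves. So $T$ is infinite, and every path of $S$ is a path of $T$.

Conversely, let $p$ be a path of $T$ and let $\tau\preceq p$. Given $a$, take $n>\max(a,|\tau|)$. Since $p{\restriction}n\in T$, there is an $m$ with $\theta(\tau,a,m)$. Hence $\tau\in S$. ∎

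Let $\mathsf{WKL}'$ be the problem of finding a path through an infinite binary tree given as a pointwise limit of sets $S_m$. A *strong Weihrauch reduction* translates instances computably, and translates solutions back computably without access to the instance. We write $d\gg0'$ if the Turing degree $d$ computes a path through every infinite $0'$-computable binary tree.

**Corollary 4** ([2] for (i), [6] for (ii)).

*(i) Finding a cluster point of a bounded sequence of reals is strongly Weihrauch equivalent to $\Sigma^0_1\text{-}\mathsf{WKL}$ and to $\mathsf{WKL}'$.*

*(ii) A degree $d$ computes a cluster point of every computable bounded sequence of reals if and only if $d\gg0'$.*

**Proof.** A $\Sigma^0_1$ tree is the limit of the finite stages of its enumeration. Conversely, a tree $S=\lim_m S_m$ has the $\Pi^0_2$ definition $\forall a\,\exists m\,(m\ge a\wedge\sigma\in S_m)$, so Lemma 3 applies. Thus the two tree problems translate into each other without changing the paths.

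Let $(r_i)$ be a bounded sequence of reals. The map
$$u(r)=\frac12+\frac{r}{2+2|r|}$$
is a homeomorphism from $\mathbb R$ onto $(0,1)$, computable in both directions. Compute rationals $y_i\in[0,1]$ with $|y_i-u(r_i)|\le2^{-i}$, and let $X=(y_i)$. By the proof of Theorem 1(a), any path $p$ of $T_{\Phi(X)}$ gives a cluster point $z=\sum_jp(j)2^{-j-1}$ of $(y_i)$, and hence of $(u(r_i))$. Since $(r_i)$ is bounded, $z\in(0,1)$. So $u^{-1}(z)$ is a cluster point of $(r_i)$, computed from $p$ alone.

Now let $T_Y$ be an infinite tree and let $z$ be a cluster point of $\Psi(Y)$. Some fast subsequence $f$ converges to $z$. By the proof of Theorem 1(b), $x_{f(v)}$ converges to a path $p$ of $T_Y$, so $z=c(p)$. To compute $p{\restriction}n$ from $z$ alone, search for a zero-padded string $x$ with $|c(x)-z|<4^{-n}$. A long enough prefix of $p$ provides one, and by (2) every such $x$ satisfies $x{\restriction}n=p{\restriction}n$. This proves (i).

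By Shoenfield's limit lemma, a set is $0'$-computable exactly when it is the pointwise limit of a computable sequence of sets. So (ii) follows by applying (i) to computable instances. ∎
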